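\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\def\E{\mathcal E}
\def\X{\mathcal X}
\def\K{\mathcal K}
\def\Om{\Omega}
\def\rb{\bar\rho}
\def\ep{\varepsilon}
\def\dd{\,\mathrm d}
\def\ii{\mathrm i}
\def\ddt{\frac{\mathrm d}{\mathrm dt}}

\title[Dislocation dynamics without separation hypotheses]{Screw dislocation dynamics without separation hypotheses: optimal time estimates and generic collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The gradient flow of $n$ screw dislocations in a bounded planar domain is considered. Hudson and Morandotti bounded the first collision time $T$ when one dislocation is near the boundary, or two opposite ones are near each other, and all the rest are well separated. Here no separation is assumed. If $\E$ is the renormalised energy and $\ell=e^{4\pi\E/n}$, then $T\le840\,n^2\ell^2$ as soon as $14n\ell$ is at most the radius in the uniform disk condition. Both the bound and its range are optimal up to absolute constants. One dislocation at a small distance $\delta$ from the boundary forces $T=O(\delta^2)$ wherever the others lie. The analogous statement for a pair holds exactly when there are at most two dislocations of each sign. Every collision obeys an exact square-root law, and for almost every initial datum only the two elementary types of collision occur.
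\end{abstract}

\tableofcontents

\section{Introduction}

Plastic flow in a crystal is carried by dislocations. Straight, parallel screw dislocations in a cylinder appear in the cross-section as signed points, driven by the gradient of a renormalised energy \cite{CG99,BFLM15}. Opposite signs attract and a free boundary attracts both signs, so the evolution usually breaks down at a finite time $T$.

Hudson and Morandotti \cite[Theorems 3.2 and 3.4]{HM17} estimated $T$ in two situations. In the first, one dislocation lies at a small distance $\delta$ from the boundary. In the second, two opposite dislocations lie at a small distance $\zeta$ from each other. Assuming that all the remaining distances are bounded below, they proved, respectively,
\begin{equation}\label{HM}
T\le2\pi\delta^2+O(\delta^3),\qquad T\le\tfrac\pi2\zeta^2+O(\zeta^3).
\end{equation}
They also suggested that these two events are the generic causes of blow-up. This paper addresses the following questions:
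\begin{itemize}
\item[(i)] how large $T$ can be when no separation is assumed;
\item[(ii)] what an arbitrary collision looks like;
\item[(iii)] whether the two elementary collisions are indeed generic.
\end{itemize}

As in \cite{HM17}, the cross-section $\Om\subset\R^2$ is a bounded connected open set with $\mathrm C^2$ boundary and outer normal $\nu$. We fix $\rb>0$ such that the \emph{tangent disks} at every $s\in\partial\Om$ satisfy
\[
B_{\rb}(s-\rb\nu(s))\subset\Om,\qquad B_{\rb}(s+\rb\nu(s))\subset\Om^c .
\]
We write $d(x)=\operatorname{dist}(x,\partial\Om)$ and identify $\R^2$ with $\mathbb C$, so that $x\cdot y=\operatorname{Re}(x\bar y)$.

\subsection{The energy and the equations of motion}
Let $G(x,y)=-\frac1{2\pi}\log|x-y|+k(x,y)$ be the Dirichlet Green's function of $\Om$, and let $h(x)=k(x,x)$. Fix Burgers moduli $b_1,\dots,b_n\in\{\pm1\}$. On the set $\X_n$ of $n$-tuples $z$ of distinct points of $\Om$, the renormalised energy and the Peach--Koehler forces are
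\[
\E(z)=\sum_{i<j}b_ib_jG(z_i,z_j)+\frac12\sum_ih(z_i),\qquad f_i(z)=-\nabla_{z_i}\E(z).
\]
The dislocations move according to
\begin{equation}\label{flow}
\dot z_i=f_i(z),\qquad i=1,\dots,n,
\end{equation}
and $T\in(0,\infty]$ is the maximal time of existence in $\X_n$. Our main estimate involves
\[
\ell(z):=\exp\Big(\frac{4\pi}n\E(z)\Big),
\]
which scales as a length. For a single dislocation near the boundary $\ell\sim2\delta$, and for a single close pair $\ell\sim\zeta$. In these two cases both bounds in \eqref{HM} read $T\le(\frac\pi2+o(1))\ell^2$.

\subsection{Aims}
Theorem \ref{thm:energy} extends this last inequality to every $n$, every choice of signs and every arrangement:
\[
14\,n\ell\le\rb\qquad\Longrightarrow\qquad T\le840\,n^2\ell^2 .
\]
The constant $840$ cannot be replaced by anything smaller than $1/6$, for any $n$ and $\Om$. The hypothesis cannot be relaxed to $n\ell\le4\rb$.

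We then remove the separation hypotheses from \eqref{HM} itself. Theorem \ref{thm:cluster} extends both bounds to clusters of any size, with the dislocations outside the cluster free to be close to each other or to the boundary. Theorem \ref{thm:boundary} shows that $T\le e^{\alpha\sqrt n}\delta^2$ for small $\delta$, with no hypothesis on the other dislocations. The factor in this bound must be at least $2n^2$; we do not determine its exact growth. Theorem \ref{thm:pair} decides when the corresponding statement for pairs is true. Theorems \ref{thm:law} and \ref{thm:generic} answer (ii) and (iii).

Several ideas come from work on Ginzburg--Landau vortices. The second-moment identity for an interior cluster, and the continuity of trajectories up to a collision in the whole plane, go back at least to Bethuel, Orlandi and Smets \cite{BOS07a,BOS07b}. Serfaty \cite{S07} used the Pohozaev identity to bound the dissipation from below in the presence of an unbalanced cluster, and applied this to collisions. The ball construction is due to Jerrard \cite{J99} and Sandier \cite{Sa98}, and Sandier and Serfaty \cite[Chapter 5]{SS07} combined it with the Pohozaev identity. In our version the Pohozaev identity takes the place of the degree on each circle. It counts dislocations regardless of their signs, so that nothing is lost when opposite signs meet in the same ball. Kuhl \cite{K15} studied flow lines near collisions under restrictions on the vortex strengths.

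Concerning (iii), van Meurs and Tardy \cite{vMT26} proved that in the whole plane, \emph{with Brownian noise}, all collisions are almost surely binary. Without noise, multiple collisions do occur; the one-dimensional flow was continued through them in \cite{vMPP22}. For Hamiltonian point vortices, Liouville's theorem is the classical tool for showing that collisions are improbable \cite{MP94,D22}. We adapt it to a flow in which collisions are almost certain.

Section \ref{sec:prel} contains the estimates on the forces and Section \ref{sec:main} the theorems. Section \ref{sec:ex} gives the examples which show sharpness, and Section \ref{sec:end} discusses other mobilities and what remains open.

\section{Preliminaries and estimates of the forces}\label{sec:prel}

For $s,\xi\in\partial\Om$ and $x\in\overline\Om$ we have
\begin{equation}\label{geo}
(x-s)\cdot\nu(s)\le\frac{|x-s|^2}{2\rb},\quad
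|(\xi-s)\cdot\nu(\xi)|\le\frac{|\xi-s|^2}{2\rb},\quad
\nu(s)\cdot\nu(\xi)\ge1-\frac{|\xi-s|^2}{2\rb^2}.
\end{equation}
The first two inequalities say that certain points lie outside the tangent disks. The third follows by squaring and adding $|\pm(s-\xi)+\rb(\nu(s)+\nu(\xi))|\ge2\rb$, which expresses that interior and exterior tangent disks are disjoint. Consequently
\begin{equation}\label{star}
\pm\big(\xi-s\pm\tau\nu(s)\big)\cdot\nu(\xi)\ge0\qquad\text{if }|\xi-s|\le r\le\rb\text{ and }\tau\ge r^2/\rb .
\end{equation}

Recall that $G(\cdot,y)\in\mathrm C^1(\overline\Om\setminus\{y\})$ \cite[Theorem 8.34]{GT}. Given $z\in\X_n$, put $\psi=\sum_ib_iG(\cdot,z_i)$ and $\psi_i=\psi+\frac{b_i}{2\pi}\log|\cdot-z_i|$. The definitions and Green's formula give $f_i=-b_i\nabla\psi_i(z_i)$ and
\begin{equation}\label{core}
\E(z)=\frac12\sum_ib_i\psi_i(z_i)=\lim_{\ep\to0}\bigg(\frac12\int_{\Om\setminus\bigcup_iB_\ep(z_i)}|\nabla\psi|^2-\frac n{4\pi}\log\frac1\ep\bigg).
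\end{equation}

\subsection{A gradient inequality}
A closed disk $B$ with centre $o$ and radius $r$ is called an \emph{inner disk} if $B\subset\Om$. It is called a \emph{boundary disk} if $o\in\partial\Om$ and $r<\rb$. We set $\lambda=r$ in the first case and $\lambda=r(1+r/\rb)$ in the second.

\begin{lemma}\label{lem:poho}
If an inner or boundary disk $B$ contains $m$ dislocations, none of them on $\partial B$, then
\[
\frac12\int_{\Om\cap\partial B}|\nabla\psi|^2\dd\sigma\ge\frac m{4\pi\lambda}-\sum_{z_i\in B}|f_i| .
\]
\end{lemma}

\begin{proof}
The function $u=\overline{\nabla\psi}$ is holomorphic away from the dislocations, and near $z_i$
\[
u(x)^2=\frac1{4\pi^2(x-z_i)^2}+\frac{\overline{f_i}}{\pi(x-z_i)}+O(1).
\]
Let $q=o$ for an inner disk and $q=o+r^2\nu(o)/\rb$ for a boundary disk, so that $|x-q|\le\lambda$ on $B$. By \eqref{geo}, $\partial B$ meets $\partial\Om$ transversally. The residue theorem gives
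\[
\operatorname{Re}\frac1\ii\oint_{\partial(\Om\cap B)}(x-q)u^2\dd x=\frac m{2\pi}+2\sum_{z_i\in B}(z_i-q)\cdot f_i .
\]
On $\partial\Om$ the vector $\nabla\psi$ is normal and $\mathrm dx=\ii\nu\dd\sigma$. This part of the contour therefore contributes $\int|\nabla\psi|^2(x-q)\cdot\nu\dd\sigma$, which is nonpositive by \eqref{star}. The rest contributes at most $\lambda\int_{\Om\cap\partial B}|\nabla\psi|^2\dd\sigma$. Divide by $2\lambda$.
\end{proof}

The next lemma is an explicit inequality of \L ojasiewicz type, uniform in $n$.

\begin{lemma}\label{lem:loj}
If $z\in\X_n$ and $14\,n\ell(z)\le\rb$, then $\displaystyle\sum_i|f_i(z)|\ge\frac1{145\,\ell(z)}$.
\end{lemma}

\begin{proof}
Put $\Phi=\sum_i|f_i|$ and $L=7n\ell\le\rb/2$. Define the \emph{size} of a disk by $a=2r$ if it is an inner disk, and by $a=\rb\log(1+r/\rb)\le r$ if its centre is on $\partial\Om$. All sizes below are at most $L$, so disks of the second kind have $r\le(\sqrt e-1)\rb<\rb$.

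\emph{Step 1: merging.} A closed disk of radius $r$ which meets $\partial\Om$ lies in a boundary disk of radius $2r$, hence of size at most $2r$. We claim that two intersecting inner or boundary disks, with radii $r_1,r_2$ and sizes $a_1,a_2$, lie in one inner or boundary disk of size at most $a_1+a_2$.

If both are inner disks, enclose them in a disk of radius $r_1+r_2$ and, if necessary, use the preceding observation. If only the first is an inner disk, increase the radius of the second by $2r_1$. This increases its size by at most $2r_1=a_1$.

Suppose that both are boundary disks, with centres $s_1,s_2$. The point $x=(r_1s_1+r_2s_2)/(r_1+r_2)$ satisfies $|x-s_1|\le r_2$ and $|x-s_2|\le r_1$, so both disks lie in $\overline{B_{r_1+r_2}(x)}$. Let $s\in\partial\Om$ be closest to $x$ and let $D=|x-s|<\rb$. One of the tangent disks at $s$ has a centre $o$ with $|x-o|=\rb-D$. Since $|s_1-o|,|s_2-o|\ge\rb$ and $x$ lies on the segment $[s_1,s_2]$,
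\[
(\rb-D)^2=|x-o|^2\ge\rb^2-|x-s_1||x-s_2|\ge\rb^2-r_1r_2 .
\]
Hence $D\le r_1r_2/\rb$. Both disks lie in the disk with centre $s$ and radius $r_1+r_2+r_1r_2/\rb$, whose size is exactly $a_1+a_2$.

\emph{Step 2: growth.} Start from the disks $\overline{B_\ep(z_i)}$, with $\ep$ small. Let them grow about their centres in such a way that $\mathrm da/\mathrm d\tau=a$. Whenever a disk reaches the boundary or another disk, apply Step 1 until the family again consists of disjoint inner or boundary disks. Each application decreases $2\#\{\text{inner disks}\}+\#\{\text{boundary disks}\}$, so there are finitely many.

The total size is at most $\Lambda(\tau)=2n\ep e^\tau$, and we stop when $\Lambda=L$. At every stage the disks contain all $n$ dislocations, and the annuli swept during the growth do not overlap. For a boundary disk, $\mathrm dr/\mathrm d\tau=ae^{a/\rb}$ and $\lambda^{-1}\mathrm dr/\mathrm d\tau=a/r$. Since $t/(e^t-1)\ge1-t/2$, disks of both kinds satisfy
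\[
\frac{\mathrm dr}{\mathrm d\tau}\le\sqrt e\,\Lambda,\qquad\frac1\lambda\frac{\mathrm dr}{\mathrm d\tau}\ge1-\frac\Lambda{2\rb}.
\]
Multiply the inequality in Lemma \ref{lem:poho} by $\mathrm dr/\mathrm d\tau$, sum over the disks and integrate in $\tau$. As $\int\Lambda\dd\tau\le L$, we obtain
\[
\frac12\int_{\Om\setminus\bigcup_iB_\ep(z_i)}|\nabla\psi|^2\ge\frac n{4\pi}\Big(\log\frac L{2n\ep}-\frac L{2\rb}\Big)-\sqrt e\,L\Phi .
\]
By \eqref{core}, this gives $\log\ell\ge\log\frac L{2n}-\frac14-4\pi\sqrt e\,L\Phi/n$. With $L=7n\ell$ we get $28\pi\sqrt e\,\ell\Phi\ge\log\frac72-\frac14$, and therefore $\ell\Phi\ge1/145$.
\end{proof}

\subsection{Estimates on the symmetrised kernel}
In this subsection $C$ depends only on $\Om$. Let $P_y(\xi)=-\partial_\nu G(\xi,y)$ be the Poisson kernel, so that $P_y\ge0$ and $\int_{\partial\Om}P_y\dd\sigma=1$. We use the classical bound $P_y(\xi)\le Cd(y)/|\xi-y|^2$, valid in bounded $\mathrm C^2$ domains \cite{Kr05}. Applying the maximum modulus principle to the holomorphic functions $(x-y)^j\overline{\nabla_xG(x,y)}$, $j=1,2$, gives
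\begin{equation}\label{grad}
|\nabla_xG(x,y)|\le C\min\Big\{\frac1{|x-y|},\frac{d(y)}{|x-y|^2}\Big\},\qquad x\in\overline\Om,\ y\in\Om .
\end{equation}
For $s\in\partial\Om$ we have $\sigma(\partial\Om\cap B_r(s))\le Cr$. Splitting the integral at $|\xi-s|=|y-s|/2$, we find
\begin{equation}\label{half}
\int_{\partial\Om}P_y(\xi)|\xi-s|^{-1/2}\dd\sigma\le C|y-s|^{-1/2}.
\end{equation}

We symmetrise the interaction as in the weak formulation of the Euler equations \cite{Sch95}, and separate off a boundary term. For $V\in\mathrm C^1(\R^2;\R^2)$ and $x\ne y$ in $\Om$, set
\begin{align*}
\Gamma_V(x,y)&=-V(x)\cdot\nabla_xG(x,y)-V(y)\cdot\nabla_yG(x,y)-\int_{\partial\Om}P_xP_y\,V\cdot\nu\dd\sigma,\\
\Gamma_V(x,x)&=-V(x)\cdot\nabla h(x)-\int_{\partial\Om}P_x^2\,V\cdot\nu\dd\sigma .
\end{align*}
This kernel is symmetric and linear in $V$, and by the definition of $f_i$,
\begin{equation}\label{virial}
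\sum_iV(z_i)\cdot f_i=\frac12\sum_{i,j}b_ib_j\Gamma_V(z_i,z_j)+\frac12\int_{\partial\Om}(\partial_\nu\psi)^2\,V\cdot\nu\dd\sigma .
\end{equation}
For $s\in\partial\Om$ and $L>0$, let $w_L(x)=d(x)/L$ if $|x-s|\le L/2$, and $w_L(x)=(L/|x-s|)^{1/2}$ otherwise.

\begin{lemma}\label{lem:kernel}
Let $x,y\in\Om$, $s\in\partial\Om$, $\kappa\in\R$ and $v\in\R^2$.
\begin{enumerate}
\item If $V(\xi)=\kappa\xi+v$, then $\Gamma_V(x,y)=0$ for $x\ne y$, and $\Gamma_V(x,x)=-\kappa/2\pi$.
\item $|\Gamma_V(x,y)|\le C\|DV\|_\infty$.
\item If $|DV(\xi)|\le|\xi-s|$ for all $\xi$, then $|\Gamma_V(x,y)|\le C(|x-s|+|y-s|)$.
\item If $\|DV\|_\infty\le L^{-2}$, $V=0$ outside $B_{4L}(s)$ and $V(\xi)=\kappa\xi+v$ on $B_L(s)$, then
\[
\Big|\Gamma_V(x,y)+\frac\kappa{2\pi}\mathbf 1_{\{x=y,\ |x-s|\le L/2\}}\Big|\le CL^{-2}w_L(x)w_L(y).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $u_y(\xi)=\overline{\nabla_\xi G(\xi,y)}=-\frac1{2\pi(\xi-y)}+\overline{\nabla_\xi k(\xi,y)}$. On $\partial\Om$ we have $u_y=-P_y\bar\nu$, so
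\[
\int_{\partial\Om}P_xP_y\,V\cdot\nu\dd\sigma=\operatorname{Re}\frac1\ii\oint_{\partial\Om}Vu_xu_y\dd\xi .
\]
By the residue theorem this equals $-V(x)\cdot\nabla_xG-V(y)\cdot\nabla_yG$ if $x\ne y$, and $\frac\kappa{2\pi}-V(x)\cdot\nabla h(x)$ if $x=y$.

(2), (3) By (1) we may subtract the constant $V(y)$ from $V$. Thus
\[
|\Gamma_V(x,y)|\le|V(x)-V(y)||\nabla_xG(x,y)|+\sup_{\xi\in\partial\Om}|V(\xi)-V(y)|P_y(\xi),
\]
where the first term is absent if $x=y$. Now (2) follows from \eqref{grad}. For (3), use in addition $|V(\xi)-V(y)|\le|\xi-y|(|y-s|+|\xi-y|)$ and $d(y)\le|y-s|$.

(4) Assume $|x-s|\le|y-s|$, and suppose first that $|x-s|\le L/2$. By (1), the quantity to be estimated is $|\Gamma_{V_1}(x,y)|$, where $V_1(\xi)=V(\xi)-\kappa\xi-v$. This field vanishes on $B_L(s)$ and satisfies $|V_1(\xi)|\le2L^{-2}|\xi-s|$. Hence, by \eqref{grad},
\[
|V_1(\xi)||\nabla_\xi G(\xi,x)|\le Cd(x)L^{-2}|\xi-s|^{-1}\mathbf 1_{\{|\xi-s|\ge L\}} .
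\]
If $|y-s|\le L/2$, only the boundary integral is present in $\Gamma_{V_1}$. It is at most
\[
Cd(x)d(y)L^{-2}\int_{|\xi-s|\ge L}|\xi-s|^{-3}\dd\sigma\le Cd(x)d(y)L^{-4}.
\]
If $|y-s|>L/2$, bound $|\xi-s|^{-1}$ by $(L|\xi-s|)^{-1/2}$. Use this at $\xi=y$ for the pointwise term, and together with \eqref{half} for the boundary integral.

If $L/2<|x-s|\le|y-s|\le8L$, apply (2). Finally, let $|x-s|>L/2$ and $|y-s|>8L$. Then $V(y)=0$, and since $|V|\le C/L$ is supported in $\overline{B_{4L}(s)}$,
\[
|V(\xi)||\nabla_\xi G(\xi,y)|\le CL^{-2}w_L(y)(L/|\xi-s|)^{1/2}.
\]
Use this at $\xi=x$, and together with \eqref{half} for the boundary integral.
\end{proof}

The last term in \eqref{virial} is nonpositive when $V=\nabla\chi$ and $\partial_\nu\chi\le0$. We need two families of such functions. Fix a smooth nonincreasing $\eta$ with $\eta=1$ on $[0,2]$ and $\eta=0$ on $[3,\infty)$. Fix a smooth nondecreasing $\vartheta$ with $\vartheta(t)=(t-1)/4$ on $[0,4]$ and $\vartheta=1$ on $[9,\infty)$. For $s\in\partial\Om$ and $L\le L_0:=\rb/16$, set
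\[
\eta_L(x)=\eta\big(|x-s+L\nu(s)|/L\big),\qquad\vartheta_L(x)=\vartheta\big(|x-s-L\nu(s)|^2/L^2\big).
\]
Outside $B_{4L}(s)$ we have $\eta_L=0$ and $\vartheta_L=1$. On $B_L(s)$ we have $\eta_L=1$ and $D^2\vartheta_L=\mathrm{Id}/2L^2$. By \eqref{star}, $\partial_\nu\eta_L\le0$ and $\partial_\nu\vartheta_L\le0$. Moreover,
\begin{equation}\label{theta}
\frac1{64}w_L(x)\le\vartheta_L(x)\le\min\{1,|x-s|/L\},\qquad x\in\Om .
\end{equation}
The upper bound is immediate. For $|x-s|\le L/2$, the lower bound follows from $|x-s-L\nu(s)|\ge L+d(x)$. For $|x-s|>L/2$, the first inequality in \eqref{geo} gives $|x-s-L\nu(s)|^2\ge\frac98L^2$, so $\vartheta_L(x)\ge1/32$.

\subsection{The second moment of a cluster}
For $p\in\overline\Om$ and a nonempty set $S\subset\{1,\dots,n\}$, write
\[
m=|S|,\qquad Q=\sum_{i\in S}b_i,\qquad I=\sum_{i\in S}|z_i-p|^2,\qquad
\beta=\begin{cases}m,&p\in\partial\Om,\\ m-Q^2,&p\in\Om.\end{cases}
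\]
Let $\gamma_p=\rb/4$ if $p\in\partial\Om$, and $\gamma_p=d(p)$ otherwise.

\begin{lemma}\label{lem:moment}
There are functions $I_\pm$ of $(z_i)_{i\in S}$ and a constant $C=C(\Om,n)$ with the following property. If $0<\gamma\le\gamma_p$, $|z_i-p|\le\gamma/2$ for $i\in S$, and $|z_j-p|\ge\gamma$ for $j\notin S$, then along \eqref{flow}
\[
|I_\pm-I|\le CI^{3/2}/\gamma,\qquad\pm\Big(\dot I_\pm+\frac\beta{2\pi}\Big)\le C\sqrt I/\gamma .
\]
\end{lemma}

\begin{proof}
If $p\in\Om$, take $I_\pm=I$. For $i\in S$ write
\begin{equation}\label{split}
f_i=g_i+b_iH(z_i),\qquad g_i=\frac1{2\pi}\sum_{j\in S\setminus\{i\}}b_ib_j\frac{z_i-z_j}{|z_i-z_j|^2},
\end{equation}
where $H=-\nabla\big(\sum_{j\in S}b_jk(\cdot,z_j)+\sum_{j\notin S}b_jG(\cdot,z_j)\big)$. The maximum principle in $y$ gives $|\nabla_xk(x,y)|\le1/(2\pi d(x))$. Together with \eqref{grad}, this shows that $|H|\le C/\gamma$ on $\overline{B_{\gamma/2}(p)}$. It remains to note that $2\sum_{i\in S}(z_i-p)\cdot g_i=(Q^2-m)/2\pi$.

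If $p\in\partial\Om$, choose $\tilde d\in\mathrm C^2_c(\R^2)$ equal near $\partial\Om$ to the signed distance, positive inside $\Om$. Set
\[
\chi_\pm(x)=|x-p|^2\big(1\pm\tilde d(x)/\rb\big),\qquad I_\pm=\sum_{i\in S}\chi_\pm(z_i).
\]
By \eqref{geo}, $\pm\partial_\nu\chi_\pm\le0$. Also $|D^2(|x-p|^2\tilde d)|\le C|x-p|$. Apply \eqref{virial} with $V=\nabla\chi_\pm$ to the system formed by the dislocations in $S$ alone. By Lemma \ref{lem:kernel}(1) and (3), the double sum contributes $-m/2\pi+O(\sqrt I)$, and the boundary term has the required sign. By \eqref{grad}, the dislocations outside $S$ contribute $O(\sqrt I/\gamma)$.
\end{proof}

\section{Main results}\label{sec:main}

In the hypotheses of the theorems below, all quantities refer to the initial configuration.

\subsection{Low energy forces a collision}

\begin{theorem}\label{thm:energy}
For every $n\ge1$, every choice of signs and every $z(0)\in\X_n$ with $14\,n\ell\le\rb$,
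\[
T\le840\,n^2\ell^2=840\,n^2\exp\Big(\frac{8\pi}n\E\Big).
\]
\end{theorem}

\begin{proof}
The energy decreases along \eqref{flow}, so Lemma \ref{lem:loj} applies at all $t<T$. By the Cauchy--Schwarz inequality,
\[
\ddt\ell^2=-\frac{8\pi}n\ell^2\sum_i|f_i|^2\le-\frac{8\pi}{n^2}\Big(\ell\sum_i|f_i|\Big)^2\le-\frac{8\pi}{145^2n^2}.
\]
Since $\ell^2>0$ and $145^2/8\pi<840$, the bound follows.
\end{proof}

\subsection{Collision of a cluster}
The next theorem gives the leading constant when a group of dislocations is isolated from the others.

\begin{theorem}\label{thm:cluster}
There are $c,C>0$, depending only on $\Om$ and $n$, with the following property. Let $p\in\overline\Om$ and $S$ satisfy $\beta>0$, and let $0<\gamma\le\gamma_p$. If $|z_j-p|\ge\gamma$ for all $j\notin S$ and $\sqrt I\le c\gamma$, then
\[
T\le\frac{2\pi I}\beta\Big(1+C\frac{\sqrt I}\gamma\Big).
\]
\end{theorem}

\begin{proof}
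Put $\ep=\sqrt{I(0)}/\gamma\le c$. Let $[0,t_*)\subset[0,T)$ be the maximal interval on which $I<4I(0)$ and $|z_j-p|>\gamma/4$ for all $j\notin S$. For small $c$, Lemma \ref{lem:moment} applies there with $\gamma/4$ in place of $\gamma$, and gives
\[
(1-C\ep)I(t)\le I_+(t)\le(1+C\ep)I(0)-(1-C\ep)\frac{\beta t}{2\pi}.
\]
Hence $I\le2I(0)$ on this interval, and $t_*$ satisfies the asserted bound. In particular $t_*\le C\ep^2\gamma^2$.

It remains to show that $t_*=T$. Take $\chi\ge0$ equal to $1$ on $B_{\gamma/4}(p)$ and to $0$ outside $B_\gamma(p)$, with $\partial_\nu\chi\le0$ and $|D^2\chi|\le C\gamma^{-2}$. If $p\in\partial\Om$ we use $\eta_{\gamma/4}$, and otherwise a radial cut-off. By \eqref{virial} and Lemma \ref{lem:kernel}(2), $\ddt\sum_i\chi(z_i)\le C\gamma^{-2}$. The terms with $i\in S$ remain equal to $1$, so
\[
\sum_{j\notin S}\chi(z_j)\le C\ep^2\le\tfrac12\qquad\text{on }[0,t_*).
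\]
Neither of the conditions defining $t_*$ can therefore fail at $t_*$, and $t_*=T$.
\end{proof}

\begin{remark}
The choice $m=1$, $p\in\partial\Om$ gives the first bound in \eqref{HM}. An opposite pair with midpoint $p$ has $I=\zeta^2/2$ and $\beta=2$, which gives the second. At the boundary, the constant $2\pi/m$ is optimal for every $m$; see \eqref{sharp}.
\end{remark}

\subsection{A dislocation near the boundary}
We now drop the isolation hypothesis as well. Let $\delta=\min_id(z_i)$.

\begin{theorem}\label{thm:boundary}
There is $\alpha=\alpha(\Om)$ such that, for every $n$, every choice of signs and every $z(0)\in\X_n$ with $e^{\alpha\sqrt n}\delta\le\rb$,
\[
T\le e^{\alpha\sqrt n}\delta^2 .
\]
\end{theorem}

The proof has two parts. We first show that $N$ dislocations near a boundary point cannot be held back by much fewer than $\sqrt N$ dislocations at a larger scale $R$. We then find a scale at which this situation occurs.

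\begin{proof}
Here $c$ and $C$ depend only on $\Om$. Let $s\in\partial\Om$ realise the distance $\delta$.

\emph{Step 1.} Fix $R\le L_0$. With the convention $\eta_L\equiv1$ for $L>L_0$, set
\[
\omega=(1-2^{-1/2})\sum_{j\ge0}2^{-j/2}\eta_{2^{j+2}R},\qquad\chi=\omega+\vartheta_R-1 .
\]
On $B_{4R}(s)$ we have $\omega=1$ and $\chi=\vartheta_R$. On $\Om\setminus B_{4R}(s)$ we have $\chi=\omega$. There, summing the geometric series and using that $\Om$ is bounded, $\omega(x)$ is comparable to $(R/|x-s|)^{1/2}$. With \eqref{theta}, this gives
\begin{equation}\label{chi}
cw_R(x)\le\chi(x)\le C\min\Big\{\frac{|x-s|}R,\frac R{|x-s|}\Big\}^{1/2},\qquad x\in\Om .
\end{equation}
Define
\[
W=\sum_i\chi(z_i),\qquad M=\sum_i\big(1-\vartheta_R(z_i)\big),\qquad N=\#\{i:|z_i-s|\le R/2\}.
\]
Then $M\le N+CW$. Observe that $w_L\le(L/R)^{1/2}w_R$ for $L\ge R$. Hence \eqref{virial} and Lemma \ref{lem:kernel}(4) give
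\[
R^2\ddt\sum_i\vartheta_R(z_i)\le-\frac N{8\pi}+CW^2,\qquad R^2\ddt\sum_i\eta_L(z_i)\le CW^2\quad(L\ge R).
\]
Since $\omega$ is a convex combination of the $\eta_L$, there is $C_1=C_1(\Om)$ such that
\[
R^2\dot W\le-F,\qquad R^2\dot M\ge F,\qquad F:=\frac M{8\pi}-C_1(W+W^2).
\]
As long as $F>0$, $W$ decreases and $M$ increases, so $F$ increases. Since $W\ge0$,
\begin{equation}\label{crit}
F(0)>0\qquad\Longrightarrow\qquad T\le R^2W(0)/F(0).
\end{equation}

\emph{Step 2.} Let $r_i=|z_i(0)-s|$ and
\[
\mu(R)=\sum_i\frac1{1+(r_i/R)^{1/2}},\qquad A(R)=\sum_i\min\Big\{\frac{r_i}R,\frac R{r_i}\Big\}^{1/2}.
\]
Differentiation shows that $A\le8R\mu'$, and $1/2\le\mu\le n$ for $R\ge\delta$. Fix $\ep\in(0,1)$. If $A>\ep\sqrt\mu$ on an interval, then $R(\sqrt\mu)'>\ep/16$ there. Hence there is
\[
R\in\big[\delta,\ e^{16\sqrt n/\ep}\delta\big]\qquad\text{with}\qquad A(R)\le\ep\sqrt{\mu(R)} .
\]
Suppose that $e^{16\sqrt n/\ep}\delta\le L_0$, and use this $R$ in Step 1. By \eqref{chi}, $W(0)\le C\ep\sqrt\mu$, so $W(0)+W(0)^2\le C\ep\mu$. Treating the indices with $r_i\le R/2$ and $r_i>R/2$ separately and using \eqref{theta}, we find $\mu\le2M(0)+2A$.

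For $\ep$ small, depending only on $\Om$, it follows that $M(0)\ge\mu/4$ and $F(0)\ge\mu/64\pi\ge W(0)$. By \eqref{crit}, $T\le R^2$. The theorem holds with $\alpha=32/\ep$.
\end{proof}

\subsection{A close pair of opposite dislocations}
Suppose that there are $n_+\ge1$ positive and $n_-\ge1$ negative dislocations. Let $\zeta$ be the least distance between two of opposite sign.

\begin{theorem}\label{thm:pair}
A bound $T\le C\zeta^2$ holds for all $z(0)\in\X_n$ with $\zeta$ sufficiently small if and only if $n_+\le2$ and $n_-\le2$.
\end{theorem}

\begin{proof}
Let $n_\pm\le2$, and suppose that $\zeta\to0$ and $T/\zeta^2\to\infty$ along a sequence of initial data. By Theorem \ref{thm:boundary}, $\delta/\zeta\to\infty$. After passing to a subsequence and relabelling, $\zeta=|z_1-z_2|$ with $b_1\ne b_2$, and each $|z_j-z_1|/\zeta$ has a limit in $[0,\infty]$.

Let $S$ consist of the indices for which this limit is finite, and let $p=z_1(0)$. Both signs occur in $S$, so $|Q|\le1<m$ and $\beta>0$. With $\gamma=\min\{d(p),\min_{j\notin S}|z_j-p|\}$ we have $I=O(\zeta^2)=o(\gamma^2)$. Theorem \ref{thm:cluster} gives $T=O(\zeta^2)$, a contradiction.

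Now let, say, $n_+\ge3$. Place a negative dislocation at a fixed point $p\in\Om$, and three positive ones at the vertices of an equilateral triangle with centre $p$ and circumradius $\zeta$. Place the others at fixed distinct points away from $p$. For these four dislocations the forces $g_i$ in \eqref{split} vanish; this is a well-known planar equilibrium (see, for example, \cite{vMT26}).

Rescale time by $\zeta^2$, and the four positions relative to $p$ by $\zeta$. As $\zeta\to0$, the resulting vector field converges near the initial datum to a smooth field for which that datum is stationary. By continuous dependence, $T/\zeta^2\to\infty$.
\end{proof}

\subsection{The form of an arbitrary collision}

\begin{theorem}\label{thm:law}
Suppose that $T<\infty$. Then $\int_0^T|\dot z|\dd t<\infty$, so the limit $z(T)\in\overline\Om{}^n\setminus\X_n$ exists. Let $p\in\overline\Om$ and $S=\{i:z_i(T)=p\}$. If $p\in\partial\Om$ and $m\ge1$, or if $p\in\Om$ and $m\ge2$, then $\beta\ge1$ and
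\begin{equation}\label{law}
\sum_{i\in S}|z_i(t)-p|^2=\frac\beta{2\pi}(T-t)+O\big((T-t)^{3/2}\big)\qquad\text{as }t\to T.
\end{equation}
In particular, $|z(t)-z(T)|=O(\sqrt{T-t})$, and every interior collision satisfies $Q^2<m$.
\end{theorem}

\begin{proof}
Constants may now depend on the trajectory. Theorem \ref{thm:energy}, applied at time $t$, shows that $\E(z(t))\ge\frac n{8\pi}\log(T-t)-C$. With $t_j=(1-2^{-j})T$ we get
\[
\int_{t_j}^{t_{j+1}}|\dot z|\dd t\le(2^{-j}T)^{1/2}\big(\E(z(0))-\E(z(t_{j+1}))\big)^{1/2}\le C2^{-j/2}(j+1)^{1/2},
\]
which is summable. The limit is not in $\X_n$ because $T$ is maximal.

For $t$ close to $T$, Lemma \ref{lem:moment} applies with a fixed $\gamma$, and $I_\pm\to0$. Integrating the inequality for $I_-$ over $(t,T)$ gives $I\le C(T-t)$. Inserting this into both inequalities and integrating again gives \eqref{law}. In particular $\beta\ge0$. A dislocation which is alone at an interior limit point has bounded speed near $T$.

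It remains to exclude the case $p\in\Om$, $Q^2=m\ge2$. Let $q$ be the barycentre of the cluster, and let $I_q=\sum_{i\in S}|z_i-q|^2>0$. The field $H$ in \eqref{split} is harmonic and bounded near $p$, hence Lipschitz there, uniformly for $t$ close to $T$. As $Q^2=m$,
\[
\dot I_q=2H(q)\cdot\sum_{i\in S}b_i(z_i-q)+O(I_q).
\]
In complex notation, and with all indices in $S$,
\[
\sum_i\overline{g_i}\,(z_i-q)^2=\frac1{2\pi}\sum_{i<j}b_ib_j(z_i+z_j-2q)=\frac Q{2\pi}\sum_ib_i(z_i-q).
\]
Since $Q\ne0$ and $|g_i|\le|\dot z|+C$, it follows that $|\dot I_q|\le C(1+|\dot z|)I_q$. The trajectory has finite length, so $\log I_q$ stays bounded. This contradicts $I_q\to0$.
\end{proof}

\subsection{Generic collisions}
We call the collision at time $T$ \emph{simple} if either one dislocation reaches $\partial\Om$, or two dislocations meet in $\Om$, while all the others tend to distinct points of $\Om$ different from the collision point. By Theorem \ref{thm:law}, two dislocations which meet in this way have opposite signs. After a simple collision, one can remove the dislocations involved and restart \eqref{flow} from the positions of the survivors.

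\begin{theorem}\label{thm:generic}
For every $n$, every choice of signs and every $t\ge0$,
\begin{equation}\label{tail}
\big|\{z(0)\in\X_n:T>t\}\big|\le|\Om|^ne^{-nt/|\Om|}.
\end{equation}
For Lebesgue-almost every $z(0)$, the first collision is simple. So are all later collisions of the evolution with removal, and no dislocation is left after a finite time.
\end{theorem}

The flow expands volume. A trajectory heading for a non-simple collision spends a time of order $r^2$ in the $r$-neighbourhood of a singular set, and that neighbourhood is too small to accommodate a set of such trajectories of positive measure.

\begin{proof}
\emph{Step 1: expansion.} Let $\K(x)$ be the supremum of $|g(x)|^2$ over holomorphic $g$ with $\|g\|_{L^2(\Om)}\le1$. This is the Bergman kernel on the diagonal. That kernel equals $-4\partial_x\partial_{\bar y}G(x,y)$ \cite{B70}, whence $\K=-\frac12\Delta h$. Testing with a constant, and comparing with the complement of the exterior tangent disk at the boundary point closest to $x$, we get
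\begin{equation}\label{berg}
\K(x)\ge\frac1{|\Om|},\qquad\K(x)\ge\frac1{\pi\big(2d(x)+d(x)^2/\rb\big)^2}.
\end{equation}
Since $G$ is harmonic off the diagonal, $\operatorname{div}f=\sum_i\K(z_i)$. The map $z(0)\mapsto z(t)$ is injective on $\{T>t\}$, with Jacobian
\[
J(t)=\exp\int_0^t\sum_i\K(z_i(t'))\dd t'\ge e^{nt/|\Om|}.
\]
Thus $\int_{\{T>t\}}\mathbf 1_U(z(t))J(t)\dd z(0)\le|U|$ for every open $U\subset\Om^n$. The choice $U=\Om^n$ proves \eqref{tail}, and so $T<\infty$ almost everywhere.

Put $\Theta(U)=\int_0^T\mathbf 1_U(z(t))J(t)\dd t$. Integrate the last inequality over $t\in(0,\tau)$ and use Fatou's lemma. For open sets $U_r$, any exponent $j$, and $r\to0$ along a sequence, we obtain
\begin{equation}\label{fatou}
\int_{\{T\le\tau\}}\liminf_{r\to0}\frac{\Theta(U_r)}{r^j}\dd z(0)\le\tau\liminf_{r\to0}\frac{|U_r|}{r^j}.
\end{equation}

\emph{Step 2: the first collision.} If the collision is not simple, then $z(T)\in\Sigma_1\cup\Sigma_2$, where these subsets of $\overline\Om{}^n$ are defined as follows.
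\begin{itemize}
\item In $\Sigma_1$, three points coincide, or two disjoint pairs coincide, or two points coincide and a third is on $\partial\Om$.
\item In $\Sigma_2$, at least two of the points are on $\partial\Om$.
\end{itemize}
Let $U_r$ be the $r$-neighbourhood in $\Om^n$ of the relevant set. By Theorem \ref{thm:law}, $z(t)\in U_r$ for $T-cr^2<t<T$, where $c>0$ depends on the trajectory.

For $\Sigma_1$ we have $|U_r|=O(r^3)$ and $\Theta(U_r)\ge cr^2$. For $\Sigma_2$ we have $|U_r|=O(r^2)$. In this case some dislocation has $d(z_i)^2\le C(T-t)$, so $J(t)\to\infty$ by \eqref{berg}, and $\Theta(U_r)/r^2\to\infty$. With $j=3$ and $j=2$ respectively, the integrand in \eqref{fatou} is infinite at these initial data, while the right-hand side is finite. The data therefore form a null set.

\emph{Step 3: later collisions.} By induction on $n$, it suffices to prove the following. Fix the labels of the dislocations in a simple collision, let $z'$ denote the survivors, and let $\mathcal N$ be a null set of configurations of the survivors. Then the data with $z'(T)\in\mathcal N$ form a null set. Let $O\supset\mathcal N$ be open.

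If $z_1$ and $z_2$ collide, take $j=2$ and $U_r=\{|z_1-z_2|<r,\ z'\in O\}$. By \eqref{law} and $J\ge1$, we have $\liminf\Theta(U_r)/r^2\ge c$.

If $z_1$ reaches the boundary, take $j=1$ and $U_r=\{d(z_1)<r,\ z'\in O\}$. By \eqref{law} with $\beta=1$ and by \eqref{berg},
\[
\K(z_1(t))\ge\frac1{2(T-t)}-\frac C{\sqrt{T-t}} .
\]
Hence $J(t)\ge c(T-t)^{-1/2}$ near $T$, and $\liminf\Theta(U_r)/r\ge c$.

In both cases $c>0$ depends on the trajectory but not on $O$, and $|U_r|\le C(\Om)r^j|O|$. By \eqref{fatou}, the data in question which satisfy $T\le\tau$ and $c\ge1/\tau$ have outer measure at most $C(\Om)\tau^2|O|$. Let $|O|\to0$, and then $\tau\to\infty$.
\end{proof}

\section{Sharpness of the bounds: explicit examples}\label{sec:ex}

\subsection{An alternating chain near the boundary}
We show that, for every $\Om$, $n$ and $s\in\partial\Om$, there are initial data converging to $(s,\dots,s)$ for which $\ell\to0$ and
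\begin{equation}\label{sharp}
T\ge\frac16\,n^2\ell^2,\qquad T\ge2n^2\delta^2,\qquad T=\big(1+o(1)\big)\frac{2\pi}n\sum_i|z_i-s|^2 .
\end{equation}
The construction maximises the energy among collinear configurations with alternating signs, a device used for equilibria in \cite{BPW10,K15}.

Consider first the upper half plane, with alternating dislocations at $\ii y_1,\dots,\ii y_n$, where $0<y_1<\dots<y_n$. Together with their images they form an alternating chain, with heights $(x_1,\dots,x_{2n})=(-y_n,\dots,-y_1,y_1,\dots,y_n)$. We have
\[
\ell^n=e^E,\qquad\dot x_j=-\frac1{2\pi}\partial_jE,\qquad E:=-\sum_{j<l}(-1)^{j+l}\log(x_l-x_j).
\]
For real numbers $t_1<t_2<t_3<t_4$,
\[
(t_3-t_1)(t_4-t_2)=(t_2-t_1)(t_4-t_3)+(t_3-t_2)(t_4-t_1).
\]
Group the points into the pairs $\{x_{2j-1},x_{2j}\}$, or into the pairs $\{x_{2j},x_{2j+1}\}$ and $\{x_1,x_{2n}\}$. By this identity, the interaction of any two pairs contributes a factor at most $1$ to $e^E$. Hence
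\begin{equation}\label{gaps}
e^E\le\prod_{j=1}^n(x_{2j}-x_{2j-1}),\qquad e^E\le(x_{2n}-x_1)\prod_{j=1}^{n-1}(x_{2j+1}-x_{2j}).
\end{equation}
It follows that $E-\frac12\sum_jx_j^2$ attains its maximum at some $0<y_1<\dots<y_n$. There, by symmetry,
\begin{equation}\label{self}
\sum_{l\ne j}\frac{(-1)^{j+l}}{x_j-x_l}=-x_j\qquad\text{for all }j .
\end{equation}
Thus $\sqrt{1-t/\pi}\,x$ is a solution, and $T=\pi$.

Multiplying \eqref{self} by $x_j$ and by $x_j^3$ and summing, we obtain
\[
\sum_jx_j^2=n,\qquad\sum_jx_j^4=\frac32\sum_jx_j^2-\frac12\Big(\sum_j(-1)^jx_j\Big)^2\le\frac32n .
\]
So $\sum y_j^2=n/2$ and $\sum y_j^4\le3n/4$, and H\"older's inequality gives $\sum y_j\ge n/\sqrt6$. On the other hand, summing \eqref{self} over $j>n$ yields
\[
\sum_jy_j=\sum_{j,l=1}^n\frac{(-1)^{j+l}}{y_j+y_l}=\int_0^\infty\Big(\sum_j(-1)^je^{-ty_j}\Big)^2\dd t\le\frac1{2y_1}.
\]
Therefore $T\ge\frac{2\pi}3n^2y_1^2$.

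Next let $m_j=\max\{x_{2j-1}^2,x_{2j}^2\}$. Then $\sum m_j\le n$ and
\[
\sum_j(x_{2j}-x_{2j-1})e^{-m_j/2}\le\int_\R e^{-t^2/2}\dd t=\sqrt{2\pi}.
\]
By \eqref{gaps} and the inequality of arithmetic and geometric means, $n\ell\le\sqrt{2\pi e}$. This says that $T\ge n^2\ell^2/2e$.

Now place the dislocations at $s-\ep y_j\nu(s)$ in $\Om$, and rescale lengths by $\ep$. The function $k$ is monotone in the domain. Comparison with the interior tangent disk and with the complement of the exterior one shows that, in suitable coordinates, the rescaled $k$ converges locally uniformly to $\frac1{2\pi}\log|x-\bar y|$. These functions are harmonic, so their derivatives converge too. Hence $\ell/\ep$ tends to its half-plane value, and $\liminf T/\ep^2\ge\pi$ by continuous dependence. Theorem \ref{thm:cluster} gives the matching upper bound. Since $2e<6$ and $2\pi/3>2$, \eqref{sharp} follows.

\subsection{Equilibria in the unit disk}
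Let $\Om=B_1(0)$, $\rb=1$, and let $n$ be even. Let $z_1$ maximise the function $h_\Sigma$ of the sector $\Sigma=\{|x|<1,\ |\arg x|<\pi/n\}$. Reflect $z_1$ repeatedly across the sides of the sector, changing the sign each time.

This produces $n$ dislocations with $\psi=G_\Sigma(\cdot,z_1)$ in $\Sigma$. All forces vanish, and $\ell=e^{2\pi h_\Sigma(z_1)}$ is the conformal radius of $\Sigma$ at $z_1$. As $\Sigma$ lies in a strip of width $2\pi/n$, we have $\ell\le4/n$. Thus $n\ell\le4\rb$ and $T=\infty$, so the range of Theorem \ref{thm:energy} is optimal up to an absolute factor.

\subsection{One dislocation in the unit disk}
By \cite[Section 4.2]{HM17}, $T=\pi(|z|^2-1-\log|z|^2)$. Hence $|\{T>t\}|\ge\pi e^{-1-t/\pi}$, and the rate in \eqref{tail} is attained for $n=1$.

\section{Concluding comments}\label{sec:end}

\subsection{Other mobilities}
Lemma \ref{lem:loj} concerns only the energy. The proof of Theorem \ref{thm:energy} therefore applies to any locally absolutely continuous motion in $\X_n$ with $\dot z_i\cdot f_i\ge\mu_0|f_i|^2$ almost everywhere, for some $\mu_0>0$. It gives $T\le840\,n^2\ell^2/\mu_0$. This covers motion along a finite set $\mathcal G$ of glide directions by maximal dissipation \cite{CG99,BFLM15}, including its formulation as a differential inclusion. In that case $\mu_0=\min_{|v|=1}\max_{g\in\mathcal G}(v\cdot g)^2$.

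\subsection{What is settled and what is not}
In terms of the energy, the worst-case collision time is of order $n^2\ell^2$, and the threshold for $\ell$ is of order $\rb/n$. Only the absolute constants remain to be optimised.

In terms of $\delta$ alone, the exponent $2$ holds without any separation, but the dependence on $n$ is not settled. We have shown only that the best factor lies between $2n^2$ and $e^{\alpha\sqrt n}$. Theorem \ref{thm:generic} shows that the data leading to non-simple collisions have measure zero; it does not determine their dimension.

\begin{thebibliography}{BFLM15}

\bibitem[BPW10]{BPW10} T.~Bartsch, A.~Pistoia, and T.~Weth. $N$-vortex equilibria for ideal fluids in bounded planar domains and new nodal solutions of the sinh-Poisson and the Lane--Emden--Fowler equations. \emph{Comm. Math. Phys.}, 297:653--686, 2010.

\bibitem[Ber70]{B70} S.~Bergman. \emph{The kernel function and conformal mapping}. American Mathematical Society, second edition, 1970.

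\bibitem[BOS07a]{BOS07a} F.~Bethuel, G.~Orlandi, and D.~Smets. Quantization and motion law for Ginzburg--Landau vortices. \emph{Arch. Ration. Mech. Anal.}, 183:315--370, 2007.

\bibitem[BOS07b]{BOS07b} F.~Bethuel, G.~Orlandi, and D.~Smets. Dynamics of multiple degree Ginzburg--Landau vortices. \emph{Comm. Math. Phys.}, 272:229--261, 2007.

\bibitem[BFLM15]{BFLM15} T.~Blass, I.~Fonseca, G.~Leoni, and M.~Morandotti. Dynamics for systems of screw dislocations. \emph{SIAM J. Appl. Math.}, 75:393--419, 2015.

\bibitem[CG99]{CG99} P.~Cermelli and M.~E. Gurtin. The motion of screw dislocations in crystalline materials undergoing antiplane shear: glide, cross-slip, fine cross-slip. \emph{Arch. Ration. Mech. Anal.}, 148:3--52, 1999.

\bibitem[Don22]{D22} M.~Donati. Two-dimensional point vortex dynamics in bounded domains: global existence for almost every initial data. \emph{SIAM J. Math. Anal.}, 54:79--113, 2022.

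\bibitem[GT01]{GT} D.~Gilbarg and N.~S. Trudinger. \emph{Elliptic partial differential equations of second order}. Springer, 2001.

\bibitem[HM17]{HM17} T.~Hudson and M.~Morandotti. Properties of screw dislocation dynamics: time estimates on boundary and interior collisions. \emph{SIAM J. Appl. Math.}, 77:1678--1705, 2017. Numbering as in arXiv:1703.02474.

\bibitem[Jer99]{J99} R.~L. Jerrard. Lower bounds for generalized Ginzburg--Landau functionals. \emph{SIAM J. Math. Anal.}, 30:721--746, 1999.

\bibitem[Kra05]{Kr05} S.~G. Krantz. Calculation and estimation of the Poisson kernel. \emph{J. Math. Anal. Appl.}, 302:143--148, 2005.

\bibitem[Kuh15]{K15} C.~Kuhl. Equilibria for the $N$-vortex-problem in a general bounded domain. arXiv:1502.06225, 2015.

\bibitem[MP94]{MP94} C.~Marchioro and M.~Pulvirenti. \emph{Mathematical theory of incompressible nonviscous fluids}. Springer, 1994.

\bibitem[vMPP22]{vMPP22} P.~van Meurs, M.~A. Peletier, and N.~Po\v z\'ar. Discrete-to-continuum convergence of charged particles in 1D with annihilation. \emph{Arch. Ration. Mech. Anal.}, 246:241--297, 2022.

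\bibitem[vMT26]{vMT26} P.~van Meurs and Y.~Tardy. Strong well-posedness of a singular SDE for signed Coulomb particles. arXiv:2605.16788, 2026.

\bibitem[San98]{Sa98} E.~Sandier. Lower bounds for the energy of unit vector fields and applications. \emph{J. Funct. Anal.}, 152:379--403, 1998.

\bibitem[SS07]{SS07} E.~Sandier and S.~Serfaty. \emph{Vortices in the magnetic Ginzburg--Landau model}. Birkh\"auser, 2007.

\bibitem[Sch95]{Sch95} S.~Schochet. The weak vorticity formulation of the 2-D Euler equations and concentration-cancellation. \emph{Comm. Partial Differential Equations}, 20:1077--1104, 1995.

\bibitem[Ser07]{S07} S.~Serfaty. Vortex collisions and energy-dissipation rates in the Ginzburg--Landau heat flow, I and II. \emph{J. Eur. Math. Soc.}, 9:177--217 and 383--426, 2007.

\end{thebibliography}

\end{document}
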